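\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\baire}{\mathcal N}
\newcommand{\cantor}{2^\om}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\Delta^1_1}
\newcommand{\sig}{\Sigma^1_1}
\newcommand{\pii}{\Pi^1_1}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\ls}[1]{\operatorname{limsup}^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The Preiss separation for metrics, groups and ideals]{The Preiss separation for metrics, groups, ideals and convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


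\begin{abstract}
We prove that every Borel pseudometric on a Polish space is an iterated upper limit of continuous pseudometrics, and that the same holds for length functions on Polish groups and for submeasures. This gives a representation of all Borel ideals, of all Borel subgroups of Polish groups, and of all convex Borel sets in separable Banach spaces. It also shows that every Borel equivalence relation is Borel reducible to equality modulo a transfinite version of the ideal of density zero. The proofs come from one separation tree, which in addition yields recursive uniformity functions and results of Souslin-Kleene type. In contrast, separation by convexly generated sets in the Hilbert cube is a $\boldsymbol{\Sigma}^1_2$-complete problem, and so has no uniform version.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a Borel set has some algebraic property. Can it be built from simple sets by countable operations so that the property holds at every stage? Klee \cite{klee} asked this for convexity. A subset of a locally convex space is \emph{convexly generated} if it is obtained from the closed convex sets by iterating countable increasing unions and countable intersections.

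\begin{theorem}[Preiss \cite{preiss}, see also {\cite[28.15]{kechris}}]
A convex analytic subset of $\R^N$ is separated from every analytic set disjoint from it by a convexly generated set. Hence all convex Borel subsets of $\R^N$ are convexly generated.
\end{theorem}

Dyck proved a similar theorem for monotone subsets of the Cantor space \cite[28.12]{kechris}, and Gregoriades \cite{greg} showed by means of well-founded trees that both theorems hold uniformly in the codes. The proof of Preiss depends on the compactness of the convex hull of a compact set, and Holick\'y \cite{holicky} showed that the theorem fails in infinite dimensions. The same compactness is missing for equivalence relations, subgroups and ideals.

In this article we show that the question has a positive answer for all these structures, provided that the intermediate stages are subadditive real functions rather than sets.

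We need Kat\v etov's iterated limits \cite{katetov}. Put $\xi[n]=\eta$ if $\xi=\eta+1$, and let $(\xi[n])_n$ increase to $\xi$ if $\xi<\om_1$ is a limit ordinal. Let $D_0=\{\emptyset\}$, and for $\xi>0$ let $D_\xi=\set{(n)\ast v}{n\in\om,\ v\in D_{\xi[n]}}$. For a family $(a_u)_{u\in D_\xi}$ in $[0,\infty]$ define
\[
\ls{0}_u a_u=a_\emptyset,\qquad
\ls{\xi}_u a_u=\limsup_{n\to\infty}\ \ls{\xi[n]}_v a_{(n)\ast v}.
\]
This is the upper limit along the ideal $\Fin^\xi$ of those subsets of $D_\xi$ whose characteristic function receives the value $0$.

Our first result is about \textbf{Borel metrics}. A \emph{quasi-metric} on $X$ is a function $d:X^2\to[0,\infty]$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. A \emph{pseudometric} is a symmetric quasi-metric.

\begin{theorem}\label{thm metrics}
For every Borel quasi-metric $d$ on a Polish space $X$ there are $1\le\xi<\om_1$ and bounded continuous functions $f_u:X\to\R$, $u\in D_\xi$, such that
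\[
d(x,y)=\ls{\xi}_u\,(f_u(x)-f_u(y))^+\qquad\text{for all }x,y.
\]
If $d\le1$, the $f_u$ can be taken with values in $[0,1]$. If $d$ is a pseudometric, then $d(x,y)=\ls{\xi}_u|f_u(x)-f_u(y)|$.
\end{theorem}

Thus every Borel metric space, separable or not, embeds isometrically into one of the Banach spaces $\ell_\infty/c_0(\Fin^\xi)$ by a map with Borel coordinates.

For $\xi\ge1$ let $\Omega_\xi=\set{(u,i)}{u\in D_\xi,\ i<2^{u(0)}}$, and for $a\subseteq\Omega_\xi$ put
\[
\bar d_\xi(a)=\ls{\xi}_u\ \frac{|\set{i}{(u,i)\in a}|}{2^{u(0)}},\qquad
\ca Z_\xi=\set{a\subseteq\Omega_\xi}{\bar d_\xi(a)=0}.
\]
The map $((n),i)\mapsto2^n+i$ identifies $\ca Z_1$ with the ideal of sets of asymptotic density zero.

\begin{corollary}\label{cor cofinal}
For every Borel quasi-order $\preceq$ on a Polish space $X$ there are $1\le\xi<\om_1$ and a Borel map $\theta:X\to\ca P(\Omega_\xi)$ such that
\[
x\preceq y\iff\theta(x)\setminus\theta(y)\in\ca Z_\xi.
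\]
In particular every Borel equivalence relation is Borel reducible to equality modulo some $\ca Z_\xi$.
\end{corollary}

The existence of a cofinal $\om_1$-sequence of Borel ideals is due to Rosendal \cite{rosendal}, who constructed ideals for this purpose. The corollary shows that the classical density and the classical iterated limit suffice. The ideals $\Fin^\xi$ alone do not reduce even $\ca Z_1$, by Kanovei and Reeken \cite{kr2}. By a result of Wang \cite{wang}, no single $\xi$ works for all $F_\sigma$ equivalence relations.

Next we turn to \textbf{subgroups, ideals and convex sets}. We consider three kinds of functions $\varphi:Y\to[0,1]$.
\begin{itemize}
\item A \emph{length function} on a Polish group $Y$ satisfies $\varphi(1)=0$, $\varphi(y^{-1})=\varphi(y)$ and $\varphi(yy')\le\varphi(y)+\varphi(y')$.
\item A \emph{submeasure} on $\om$ has domain $Y=\ca P(\om)=\cantor$, and satisfies $\varphi(\emptyset)=0$ and $\varphi(z)\le\varphi(y)+\varphi(y')$ whenever $z\subseteq y\cup y'$. It is \emph{finitely supported} if for some $l$ we have $\varphi(y)=\varphi(y\cap l)$ for all $y$.
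\item A \emph{$P$-function} \cite{dpp} on a separable Banach space $Y$ satisfies $\varphi(z)\le\varphi(y)+\varphi(y')$ whenever $z$ lies on the segment from $y$ to $y'$.
\end{itemize}
Each kind is preserved by upper limits. The zero sets are exactly the subgroups, the ideals and the convex sets respectively.

\begin{theorem}\label{thm structures}
Let $\varphi:Y\to[0,1]$ be a Borel function of one of these three kinds. There are $\xi<\om_1$ and continuous functions $g_u$, $u\in D_\xi$, of the same kind with $\varphi=\ls{\xi}_ug_u$. In the case of submeasures the $g_u$ can be taken finitely supported.

In particular the Borel subgroups, the Borel ideals and the convex Borel sets are exactly the sets
\[
\set{y\in Y}{\ls{\xi}_u\,g_u(y)=0}
\]
with $g_u$ continuous of the corresponding kind.
\end{theorem}

Representations by lower semicontinuous submeasures were found by Mazur \cite{mazur} for the $F_\sigma$ ideals and by Solecki \cite{sol1} for the analytic P-ideals. Theorem \ref{thm structures} gives a representation by submeasures for every Borel ideal. We can also say when measures suffice. A Borel ideal $I$ has the \emph{Fubini property} (see \cite{kr1}, and \cite{sol2} for its form as Fatou's lemma) if for every Borel probability measure $\mu$ on $\cantor$ with $\mu(I)=1$ and every $\ep>0$,
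\[
\set{n}{\mu(\set{x}{n\in x})\ge\ep}\in I.
\]

\begin{theorem}\label{thm fubini}
The following are equivalent for a Borel ideal $I$ on $\om$:
\begin{enumerate}
\item[(i)] $I$ has the Fubini property;
\item[(ii)] $I=\set{x}{\ls{\xi}_u\,\nu_u(x)=0}$ for some $\xi<\om_1$ and some finitely supported measures $\nu_u$ on $\om$ of mass at most $1$;
\item[(iii)] the set $C_I=\set{a\in[0,1]^\om}{(\forall\ep>0)[\set{n}{a_n\ge\ep}\in I]}$ is convexly generated.
\end{enumerate}
\end{theorem}

We now come to the \textbf{uniform separation}. A \emph{limit code} $\gamma\in\om^\om$ describes a well-founded iteration $\Lim_\gamma$ of upper limits, see \ref{sub codes}. For each of the three settings below we fix in \ref{sub uniform} a recursive list $(g_k)_{k\in\om}$ of continuous pseudometrics, submeasures or $P$-functions respectively. We write $g_\gamma(y)=\Lim_\gamma((g_k(y))_k)$. This is a function of the same kind for \emph{every} limit code $\gamma$.

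\begin{theorem}\label{thm uniform}
Let $\ca S$ be the class of equivalence relations on a given recursive Polish space, or of ideals on $\om$, or of convex subsets of $\ell_2$. There is a recursive $v:\baire\times\baire\to\baire$ with the following property. If $\alpha,\beta$ are analytic codes of disjoint sets $A,B$ and $A\in\ca S$, then $\gamma=v(\alpha,\beta)$ is a limit code, $g_\gamma=0$ on $A$, and $g_\gamma=1$ on $B$.
\end{theorem}

The corresponding form of the Souslin-Kleene Theorem is

\begin{corollary}\label{cor effective}
With $\ca S$ as above, a set is $\del$ and belongs to $\ca S$ if and only if it is the zero set of $g_\gamma$ for a recursive limit code $\gamma$.
\end{corollary}

Finally we show that with Klee's original operations the uniform theorem of \cite{greg} does not extend to infinite dimensions, even if we restrict to the pairs which can be separated. We work in the Hilbert cube $Q=[0,1]^\om$, which is affinely homeomorphic to a compact subset of $\ell_2$. The codes for its convexly generated subsets are defined in \ref{sub convex codes}.

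\begin{theorem}\label{thm complete}
The set of pairs $(\alpha,\beta)$ of analytic codes of sets $A,B\subseteq Q$, such that a convexly generated set separates $A$ from $B$, is $\boldsymbol{\Sigma}^1_2$-complete. The reduction can be chosen so that $B=(0,1]^\om$ and $A$ is convex and disjoint from $B$.

Moreover there is a convex $\sig$ set which is separated from $(0,1]^\om$ by a convexly generated set, but not by one with a $\del$ code.
\end{theorem}

The closest result that we know is the theorem of Greb\'ik and Hru\v s\'ak \cite{gh} that tallness of $F_\sigma$ ideals is $\boldsymbol{\Pi}^1_2$-complete. Our argument leaves open the case where $B$ is the complement of $A$.

\begin{question}
Does every convexly generated $\del$ subset of $Q$ have a $\del$ code?
\end{question}

Let us say where the method comes from. Reaching the compact subsets of an analytic set through increasing unions is the idea of Preiss, which Holick\'y pursued in locally convex spaces. Our separation tree is modelled on the one in \cite{greg}. The additional step is to charge a small fixed price for every use of a point of the compact set (Lemma \ref{lem chains}). Derivations of total price below $1$ then have bounded length, and this bound takes the place of the Carath\'eodory Theorem. Related ways of counting the length of derivations occur in \cite{mazur} and in the normal form of Louveau and Rosendal \cite{lr}.

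\subsection{Notation.}
The Baire space is $\baire=\om^\om$. For finite sequences we write $u\ast v$ for concatenation and $u\sqsubseteq v$ for ``$u$ is an initial segment of $v$''. The order $\le$ between sequences of the same length is coordinatewise. The body of a tree $T$ is $[T]$. We fix a recursive function $j\mapsto(j)_0$ on $\om$ which takes every value infinitely often.

An \emph{ideal} is a non-empty family of sets closed under subsets and finite unions. It need not be proper or contain the finite sets. Polish spaces are non-empty, $r^+=\max\{r,0\}$, and ``almost all'' means ``all but finitely many''.

\subsection{Effective notions}\label{sub effective}
We follow \cite{mos} and the conventions of \cite{greg}. Analytic codes refer to a good universal $\sig$ set. So if $W\subseteq\baire\times Y$ is $\sig$, a code for the section $W_z$ is given by a recursive function of $z$. We use two standard facts about a recursive Polish space $Y$, see \cite[4A.1]{mos} and \cite[Section 3.2]{greg}.
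\begin{enumerate}
\item[(E1)] There are a recursive $f:\baire\to Y$ and trees $T(\alpha)$ on $\om$, recursive uniformly in $\alpha$, such that $f[[T(\alpha)]]$ is the analytic set with code $\alpha$.
\item[(E2)] If the sets $U_k\subseteq Y$ are uniformly semirecursive, there are uniformly recursive sets $U_k^*\subseteq\om^{<\om}$, closed under extensions, with
\[
f(\delta)\in U_k\iff(\exists n)[\delta\res n\in U_k^*].
\]
\end{enumerate}
Without the claims of recursiveness, and with $f$ continuous, these hold for every Polish space and all open sets $U_k$.

\subsection{Limit codes}\label{sub codes}
We read $\gamma\in\baire$ as a function on $\om^{<\om}$ through a recursive bijection. Let $J_\gamma$ be the tree of all $u$ such that $\gamma$ vanishes on every proper initial segment of $u$. We call $\gamma$ a \emph{limit code} if $J_\gamma$ is well-founded. In this case, for each $a\in[0,1]^\om$ there is a unique $w:J_\gamma\to[0,1]$ with
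\begin{equation}\label{eq recursion}
w(u)=a_{\gamma(u)-1}\ \text{ if }\gamma(u)>0,\qquad
w(u)=\limsup_n w(u\ast(n))\ \text{ if }\gamma(u)=0.
\end{equation}
We put $\Lim_\gamma(a)=w(\emptyset)$. Condition \eqref{eq recursion} is arithmetical, and we may quantify over $w$ either existentially or universally. Hence, for limit codes $\gamma$, the relation $\Lim_\gamma(a)=0$ agrees both with a $\sig$ and with a $\pii$ relation of $(\gamma,a)$.

Let $I_\gamma=\set{x\subseteq\om}{\Lim_\gamma(1_x)=0}$. This is a Borel ideal. If $\gamma(\emptyset)=k+1$, then $I_\gamma=\set{x}{k\notin x}$. Otherwise $x\in I_\gamma$ exactly when $x\in I_{\gamma_n}$ for almost all $n$, where $\gamma_n(u)=\gamma((n)\ast u)$. By induction on $J_\gamma$,
\begin{equation}\label{eq ideal limit}
\begin{aligned}
\set{k}{a_k\ge r}\in I_\gamma&\ \Longrightarrow\ \Lim_\gamma(a)\le r,\\
\set{k}{a_k>r}\notin I_\gamma&\ \Longrightarrow\ \Lim_\gamma(a)\ge r.
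\end{aligned}
\end{equation}
The same holds for $\ls{\xi}$ and $\Fin^\xi$. These operations are also monotone and subadditive, and commute with finite maxima.

Let $\ca G$ be a non-empty family of functions from a set to $[0,\infty]$. A function is \emph{generated by $\ca G$} if it lies in the closure of $\ca G$ under pointwise upper limits of sequences.

\begin{lemma}\label{lem normal form}
If $\varphi$ is generated by $\ca G$, then for all sufficiently large $\xi<\om_1$ there are $g_u\in\ca G$, $u\in D_\xi$, with $\varphi=\ls{\xi}_ug_u$.
\end{lemma}

\begin{proof}
Let $\ca G_\xi$ be the family of functions of this form. For $\xi>0$ it consists of the functions $\limsup_n\psi_n$ with $\psi_n\in\ca G_{\xi[n]}$. If $\eta<\xi$, then $\eta\le\xi[n]$ for almost all $n$. Using eventually constant sequences we get $\ca G_\eta\subseteq\ca G_\xi$ by induction on $\xi$. So every sequence in $\bigcup_\xi\ca G_\xi$ lies in a single $\ca G_\eta$, and its upper limit lies in $\ca G_{\eta+1}$.
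\end{proof}

\section{The uniform separation by iterated limits}

\subsection{The constructive proof.}

All our results use the following statement. The sets $A$ and $B$ in it need not be disjoint.

\begin{lemma}\label{lem separation}
Let $A,B$ be analytic subsets of a Polish space $Y$, and let $U_k,V_k\subseteq Y$, $k\in\om$, be open, with $U_0=Y$. Assume that
\begin{itemize}
\item[$(\ast)$] for every compact $K\subseteq A$ and every $z\in B$ there is $k$ with $K\subseteq U_k$ and $z\in V_k$.
\end{itemize}
Then there is a limit code $\gamma$ such that
\[
\set{k}{y\notin U_k}\in I_\gamma\ \text{ for all }y\in A,\qquad
\set{k}{z\in V_k}\notin I_\gamma\ \text{ for all }z\in B.
\]
Suppose further that $Y$ is recursive Polish, and that $U_k,V_k$ depend on a parameter $p\in\om$ and are semirecursive uniformly in $k,p$. Then $\gamma$ is given by a total recursive function of $p$ and of analytic codes for $A$ and $B$.
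\end{lemma}

\begin{proof}
Write $A=f[[T]]$ and $B=f[[S]]$, and take $U_k^*,V_k^*$ as in \ref{sub effective}, with $U_0^*=\om^{<\om}$. For $s\in\om^n$ let $T_s$ be the finite set of all $c\in T\cap\om^n$ with $c\le s$.

\emph{Definition of $J$.} Given $s,t\in\om^n$, we say that a number $k\le n$ \emph{settles} $(s,t)$ if
\[
T_s\subseteq U_k^*\quad\&\quad(t\notin S\ \vee\ t\in V_k^*).
\]
Let $J$ be the tree of all pairs $(s,t)$ of which no proper initial segment is settled.\smallskip

\emph{Claim 1.} $J$ is well-founded.\smallskip

\emph{Proof of the claim.} Let $\sigma,\delta\in\baire$. If $\delta\res n\notin S$ for some $n$, then $0$ settles $(\sigma\res n,\delta\res n)$. So assume that $\delta\in[S]$. The set $L=\set{\tau\in[T]}{\tau\le\sigma}$ is compact, so $(\ast)$ gives a $k$ with $f[L]\subseteq U_k$ and $f(\delta)\in V_k$. The set $\bigcup_nT_{\sigma\res n}\setminus U_k^*$ is closed under initial segments, is finitely branching, and has no infinite branch. By K\"onig's Lemma it is finite. Hence $k$ settles $(\sigma\res n,\delta\res n)$ for all large $n$.\smallskip

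We define ideals $I_{s,t}$ by bar recursion on $J$. If $(s,t)$ is settled and $k$ is the least number which settles it, let $I_{s,t}=\set{x}{k\notin x}$. Otherwise let
\[
x\in I_{s,t}\iff(\forall j)(\text{for almost all }i)[x\in I_{s\ast(i),\,t\ast(j)}].
\]

\emph{Claim 2.} Let $(s,t)\in J$ have length $n$.
\begin{enumerate}
\item[(a)] If $\tau\in[T]$ and $\tau\res n\le s$, then $\set{k}{f(\tau)\notin U_k}\in I_{s,t}$.
\item[(b)] If $\delta\in[S]$ and $\delta\res n=t$, then $\set{k}{f(\delta)\in V_k}\notin I_{s,t}$.
\end{enumerate}

\emph{Proof of the claim.} Suppose that $k$ settles $(s,t)$. In (a) we have $\tau\res n\in T_s\subseteq U_k^*$, so $f(\tau)\in U_k$. In (b) we have $t\in S$, so $t\in V_k^*$ and $f(\delta)\in V_k$. This proves the claim for settled pairs. If $(s,t)$ is not settled, the inductive hypothesis (a) applies to $(s\ast(i),t\ast(j))$ for all $j$ and all $i\ge\tau(n)$. The inductive hypothesis (b) applies to $(s\ast(i),t\ast(\delta(n)))$ for all $i$. Both assertions follow.\smallskip

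It remains to encode $I_{\emptyset,\emptyset}$. To $u=(j_0,i_0,\dots,j_{n-1},i_{n-1})$ we assign $s=(i_0,\dots,i_{n-1})$ and $t=((j_0)_0,\dots,(j_{n-1})_0)$. We put $\gamma(u)=k+1$ if $k$ is the least number which settles $(s,t)$. We put $\gamma(u)=0$ if there is no such number, and also if $u$ has odd length. By Claim 1, $\gamma$ is a limit code. Since $(j)_0$ takes every value infinitely often, $I_\gamma=I_{\emptyset,\emptyset}$.

Each value $\gamma(u)$ is computed from finitely many questions about $T$, $S$, $U_k^*$ and $V_k^*$, whether or not $(\ast)$ holds. This gives the last assertion.
\end{proof}

\subsection{From compact sets to Borel functions.}

\begin{proposition}\label{prop generation}
Let $Y$ be Polish, let $\ca G$ be a family of continuous functions $Y\to[0,1]$ which contains $0$, and let $\varphi:Y\to[0,1]$ be Borel. Assume that
\begin{itemize}
\item[$(\ast\ast)$] for every compact $K\subseteq Y$ with $\varphi\res K$ continuous, every $z\in Y$ and every $\ep>0$, there is $g\in\ca G$ with $g<\varphi+\ep$ on $K$ and $g(z)>\varphi(z)-\ep$.
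\end{itemize}
Then $\varphi$ is generated by $\ca G$.
\end{proposition}

\begin{proof}
Fix $\ep>0$. Let $A\subseteq Y'=Y\times[0,1]$ be the graph of $\varphi$. For $g\in\ca G$ put
\[
U_g=\set{(y,r)}{g(y)<r+\ep},\qquad V_g=\set{(y,r)}{g(y)>r-\ep}.
\]
Let $O_g$ be the set of pairs $(L,b)$ with $L\subseteq U_g$ compact and $b\in V_g$. It is open in the second countable space $\ca K(Y')\times Y'$, where $\ca K(Y')$ is the hyperspace of compact sets. So there is a sequence $(g_k)_k$ in $\ca G$ with $\bigcup_kO_{g_k}=\bigcup_{g\in\ca G}O_g$. We may take $g_0=0$, so that $U_{g_0}=Y'$.

A compact subset of $A$ is the graph of a continuous restriction of $\varphi$ to a compact set. Hence $(\ast\ast)$ gives $(\ast)$ for $B=A$ and the sets $U_{g_k},V_{g_k}$. Take $\gamma$ from Lemma \ref{lem separation}, and put $\psi_\ep(y)=\Lim_\gamma((g_k(y))_k)$. This function is generated by $\ca G$. The conclusion of the lemma at the point $(y,\varphi(y))$ reads
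\[
\set{k}{g_k(y)\ge\varphi(y)+\ep}\in I_\gamma,\qquad
\set{k}{g_k(y)>\varphi(y)-\ep}\notin I_\gamma.
\]
By \eqref{eq ideal limit} we have $|\psi_\ep-\varphi|\le\ep$ everywhere. Therefore $\varphi=\limsup_n\psi_{2^{-n}}$.
\end{proof}

\section{Metrics, subgroups, ideals and convex sets}

\subsection{Derivations of bounded length.}

We treat four cases together. In each of them all functions have values in $[0,1]$, and $\ca G$ contains $0$.
\begin{enumerate}
\item[(a)] $Y=X^2$ for a Polish space $X$, and $\varphi$ is a quasi-metric. The family $\ca G$ consists of the functions $(f(x)-f(x'))^+$ with $f:X\to[0,1]$ continuous.
\item[(b)] $\varphi$ is a length function, and $\ca G$ consists of the continuous length functions.
\item[(c)] $\varphi$ is a submeasure, and $\ca G$ consists of the finitely supported submeasures.
\item[(d)] $\varphi$ is a $P$-function, and $\ca G$ consists of the Lipschitz $P$-functions.
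\end{enumerate}

\begin{lemma}\label{lem chains}
Condition $(\ast\ast)$ holds in each of the four cases, whether or not $\varphi$ is Borel.
\end{lemma}

\begin{proof}
Fix $K$, $z$ and $\ep$, and let $0<\eta<\ep$. In case (b) we replace $K$ with $K\cup K^{-1}$, on which $\varphi$ is still continuous.

For $y\in Y$ and a finite sequence $\vec y=(y_1,\dots,y_p)$ in $Y$, $p\ge0$, we define the \emph{error} $e(y;\vec y)$ made in deriving $y$ from $\vec y$.
\begin{enumerate}
\item[(a)] Fix a compatible metric $\rho$ on $X$. For $y=(x,x')$ and $y_i=(a_i,b_i)$ let
\[
e(y;\vec y)=\rho(x,a_1)+\rho(b_1,a_2)+\dots+\rho(b_p,x').
\]
For $p=0$ this means $\rho(x,x')$.
\item[(b)] Fix a compatible left-invariant metric $\rho$. The function $|h|=\rho(1,h)$ is symmetric and subadditive. Let
\[
e(y;\vec y)=\inf\set{|h_0|+\dots+|h_p|}{y=h_0y_1h_1\cdots y_ph_p}.
\]
\item[(c)] Let $e(y;\vec y)$ be the sum of $2^{-n}$ over all $n\in y\setminus(y_1\cup\dots\cup y_p)$.
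\item[(d)] Let $e(y;\vec y)$ be the distance from $y$ to the convex hull of $\{y_1,\dots,y_p\}$. For $p=0$ this means $\infty$.
\end{enumerate}
For $m\ge1$ put
\begin{equation}\label{eq price}
\varphi_m(y)=\min\Big\{1,\ \inf_{p\ge0,\ \vec y\in K^p}\Big(m\,e(y;\vec y)+\sum_{i=1}^p(\varphi(y_i)+\eta)\Big)\Big\}.
\end{equation}
Since $e(y;(y))=0$, we have $\varphi_m\le\varphi+\eta$ on $K$.\smallskip

\emph{Claim 1.} $\varphi_m$ is a function of the same kind as $\varphi$.\smallskip

\emph{Proof of the claim.} The definitions give
\[
e(y'';\vec y\ast\vec y\,')\le e(y;\vec y)+e(y';\vec y\,')
\]
in each of the following situations: in (a), when $y=(x,x')$, $y'=(x',x'')$ and $y''=(x,x'')$; in (b), when $y''=yy'$; in (c), when $y''\subseteq y\cup y'$; in (d), when $y''$ lies on the segment from $y$ to $y'$. The sums in \eqref{eq price} add under concatenation, and truncation at $1$ preserves subadditivity. So $\varphi_m(y'')\le\varphi_m(y)+\varphi_m(y')$.

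The empty sequence shows that $\varphi_m$ vanishes at $(x,x)$, at $1$ and at $\emptyset$ in cases (a), (b) and (c) respectively. In case (b) we have $e(y^{-1};(y_p^{-1},\dots,y_1^{-1}))=e(y;\vec y)$, so $\varphi_m$ is symmetric.\smallskip

\emph{Claim 2.} $\sup_m\varphi_m(z)\ge\varphi(z)$.\smallskip

\emph{Proof of the claim.} Suppose that $\sup_m\varphi_m(z)<c<\varphi(z)$. Since $c<1$, for every $m$ there is $\vec y^{\,m}\in K^{p_m}$ with
\[
m\,e(z;\vec y^{\,m})+\sum_{i=1}^{p_m}\varphi(y^m_i)+p_m\eta<c.
\]
Thus $p_m<1/\eta$ and $e(z;\vec y^{\,m})\to0$. Along a subsequence $p_m$ has a constant value $p$, and each $y_i^m$ converges to some $y_i\in K$. As $\varphi\res K$ is continuous, $\sum_i\varphi(y_i)\le c$.

We now pass to the limit in the error. In case (a), the pairs $y_1,\dots,y_p$ form a path from the first to the second coordinate of $z$. In case (b), we can write $z=h_0^my_1^mh_1^m\cdots y_p^mh_p^m$ with $h_i^m\to1$, so $z=y_1\cdots y_p$. In case (c), $z\subseteq y_1\cup\dots\cup y_p$. In case (d), $z$ is in the convex hull of $y_1,\dots,y_p$. In each case repeated use of the subadditivity of $\varphi$ gives $\varphi(z)\le\sum_i\varphi(y_i)\le c$, a contradiction.\smallskip

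Fix $m$ with $\varphi_m(z)>\varphi(z)-\ep$. It is enough to find $g\in\ca G$ with $g\le\varphi_m$ and $g(z)>\varphi(z)-\ep$.

In case (a) let $z=(x_0,x_1)$ and $f(x)=\varphi_m(x,x_1)$. Then $f(x)-f(x')\le\varphi_m(x,x')\le m\rho(x,x')$, so $f$ is continuous. Also $f(x_0)-f(x_1)=\varphi_m(z)$. We take $g(x,x')=(f(x)-f(x'))^+$.

In case (b) we have $|\varphi_m(y)-\varphi_m(y')|\le\varphi_m(y^{-1}y')\le m\rho(y,y')$, and in case (d) the function $\varphi_m$ is $m$-Lipschitz. In both cases we take $g=\varphi_m$.

In case (c) we have $\varphi_m(z)\le\varphi_m(z\cap l)+m2^{1-l}$. We take $g(y)=\varphi_m(y\cap l)$ for a large $l$.
\end{proof}

We can now \emph{prove Theorems \ref{thm metrics} and \ref{thm structures}}.\smallskip

By Lemma \ref{lem chains} and Proposition \ref{prop generation}, in each of the four cases a Borel $\varphi$ is generated by $\ca G$. Lemma \ref{lem normal form} then gives the first assertion of Theorem \ref{thm structures}. For the second we apply the first to the characteristic function of the complement of the subgroup, ideal or convex set. The converse holds because upper limits preserve Borel measurability and each of the three kinds.

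Case (a) gives Theorem \ref{thm metrics} for $d\le1$, and by scaling for every bounded $d$. A general $d$ is the limit of the quasi-metrics $\min\{d,n\}$. So it is generated by the functions $(f(x)-f(y))^+$ with $f$ bounded and continuous, and Lemma \ref{lem normal form} applies again. Finally $\ls{\xi}$ commutes with finite maxima, so
\[
\ls{\xi}_u|f_u(x)-f_u(y)|=\max\{d(x,y),d(y,x)\}.
\]
This finishes both proofs.\smallskip

To obtain the isometric embedding mentioned in the Introduction, let $d$ be a real-valued metric and fix $x_0\in X$. We map $x$ to the family $(f_u(x)-f_u(x_0))_u$, truncated to the interval $[-d(x,x_0),d(x,x_0)]$. The change made by the truncation tends to $0$ along $\Fin^\xi$, and the norm of $\ell_\infty(D_\xi)/c_0(\Fin^\xi)$ is $\ls{\xi}_u|a_u|$. So this map is an isometry.\bigskip

Next we \emph{prove Corollary \ref{cor cofinal}}.\smallskip

Let $d(x,y)=0$ if $x\preceq y$, and $d(x,y)=1$ otherwise. This is a Borel quasi-metric. Take $\xi$ and $f_u:X\to[0,1]$ from Theorem \ref{thm metrics}, and put
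\[
\theta(x)=\set{(u,i)\in\Omega_\xi}{i<2^{u(0)}f_u(x)}.
\]
The proportion of those $i<2^{u(0)}$ for which $(u,i)\in\theta(x)\setminus\theta(y)$ differs from $(f_u(x)-f_u(y))^+$ by at most $2^{-u(0)}$. Since $\ls{\xi}_u2^{-u(0)}=0$, we get $\bar d_\xi(\theta(x)\setminus\theta(y))=d(x,y)$, as required.

\subsection{Measures in the place of submeasures.}

Here we \emph{prove Theorem \ref{thm fubini}}.\smallskip

$(i)\Longrightarrow(ii)$. Let $\varphi$ be the characteristic function of $\cantor\setminus I$, and let $\ca G$ be the family of finitely supported measures of mass at most $1$. By Proposition \ref{prop generation} and Lemma \ref{lem normal form} it suffices to check $(\ast\ast)$. If $\varphi\res K$ is continuous, then $L=K\cap I$ is compact. If $z\in I$ we take $g=0$. If $z\notin I$, we need a probability measure $\nu$, supported on a finite subset of $z$, with $\nu(x)<\ep$ for all $x\in L$. We may assume that $L\ne\emptyset$.

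Suppose that there is no such $\nu$. The functions $x\mapsto\nu(x)$ form a convex subset of $C(L)$, which then misses the open convex set $\set{h}{\max h<\ep}$. The Hahn-Banach Theorem gives a non-zero functional separating the two sets. It is bounded above on the second set, so it is positive, and after scaling it is a probability measure $\mu$ on $L$. Thus $\int\nu(x)\,d\mu(x)\ge\ep$ for all these $\nu$. In particular $\mu(\set{x}{n\in x})\ge\ep$ for all $n\in z$. By $(i)$ we get $z\in I$, a contradiction.\smallskip

$(ii)\Longrightarrow(iii)$. For $a\in[0,1]^\om$ put $a^\ep=\set{n}{a_n\ge\ep}$. Then $\ep\,\nu_u(a^\ep)\le\int a\,d\nu_u\le\ep+\nu_u(a^\ep)$. Hence $a\in C_I$ exactly when $\ls{\xi}_u\int a\,d\nu_u=0$, that is,
\[
C_I=\bigcap_p\ \Big\{a\ \Big|\ \{u\mid\textstyle\int a\,d\nu_u>2^{-p}\}\in\Fin^\xi\Big\}.
\]
The $p$-th set is obtained from the closed convex sets $\set{a}{\int a\,d\nu_u\le2^{-p}}$ by iterating the operation $\bigcup_j\bigcap_{n\ge j}$. So it is convexly generated.\smallskip

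$(iii)\Longrightarrow(i)$. View $\mu$ as a measure on $[0,1]^\om$. Consider the Borel sets $C\subseteq[0,1]^\om$ which, for every $\ep>0$, contain a compact convex $K$ with $\mu(C\setminus K)<\ep$. They include the closed convex sets, and are closed under countable increasing unions and countable intersections. So $C_I$ is one of them.

Let $0<\ep\le1$. Since $\mu(C_I)=1$, there is a compact convex $K\subseteq C_I$ with $\mu(K)>1-\ep/2$. The barycenter $b$ of the normalized restriction of $\mu$ to $K$ lies in $K$. If $\mu(\set{x}{n\in x})\ge\ep$, then $b_n\ge\ep/2$. Since $b\in C_I$, the set of these $n$ is in $I$.

\subsection{Recursive limit codes give exactly the $\del$ structures.}\label{sub uniform}

We first fix the lists $(g_k)_k$. In each of them $g_0=0$.
\begin{itemize}
\item Let $X$ be recursive Polish, with metric $\rho$ and recursive presentation $(r_i)_i$. We list the pseudometrics $|f(x)-f(x')|$, where $f$ is the truncation to $[0,1]$ of a rational polynomial in finitely many of the functions $\rho(\cdot,r_i)$.
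\item For ideals we list the finitely supported submeasures with rational values in $[0,1]$.
\item For $\ell_2$ we list the functions \eqref{eq price} of case (d), where $\varphi=0$, $m\ge1$, $\eta>0$ is rational, and $K$ is a finite set of finitely supported rational vectors.
\end{itemize}
In each case $(k,y)\mapsto g_k(y)$ is recursive. For the third list, note that only the finitely many $\vec y$ with $p\le1/\eta$ matter, and that the distance to a rational polytope is a recursive function.\smallskip

We now \emph{prove Theorem \ref{thm uniform}}. For $p\in\om$ let $U_k=\set{y}{g_k(y)<2^{-p}}$ and $V_k=\set{y}{g_k(y)>1-2^{-p}}$. These sets are semirecursive uniformly in $k,p$.\smallskip

\emph{Claim.} If $A\in\ca S$ and $A\cap B=\emptyset$, then $(\ast)$ holds.\smallskip

\emph{Proof of the claim.} Let $K\subseteq A$ be compact and $z\in B$. We use Lemma \ref{lem chains} with $\varphi$ the characteristic function of the complement of $A$, with $\ep=2^{-p}$, and with $\eta$ rational.

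For equivalence relations we first add to $K$ the reverses of its pairs. We get a continuous $f:X\to[0,1]$ such that $|f(x)-f(x')|$ is less than $\ep$ on $K$ and greater than $1-\ep$ at $z$. Only the values of $f$ on a compact set are involved. By the Stone-Weierstrass Theorem a function from our list satisfies the same strict inequalities.

For ideals, the function $\varphi_m(y\cap l)$ in the proof of the lemma has rational values, so it is on the list.

For convex sets, replacing $K$ in \eqref{eq price} by a set at Hausdorff distance less than $\delta$, with $\varphi=0$ on it, changes $\varphi_m$ by at most $m\delta$. So a sufficiently close finite set of rational vectors gives a suitable member of the list. This proves the claim.\smallskip

Let $\gamma_p$ be the point which Lemma \ref{lem separation} computes from $p,\alpha,\beta$. Define $v(\alpha,\beta)=\gamma$ by $\gamma(\emptyset)=0$ and $\gamma((p)\ast u)=\gamma_p(u)$. Then $v$ is recursive. Under the hypothesis of the theorem each $\gamma_p$ is a limit code, and by \eqref{eq ideal limit} we have $g_{\gamma_p}\le2^{-p}$ on $A$ and $g_{\gamma_p}\ge1-2^{-p}$ on $B$. So $g_\gamma=\limsup_pg_{\gamma_p}$ is as required.\bigskip

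To \emph{prove Corollary \ref{cor effective}}, let $A\in\ca S$ be $\del$. Then $A$ and its complement have recursive analytic codes $\alpha$ and $\beta$, and $v(\alpha,\beta)$ is the required limit code. Conversely the zero set of $g_\gamma$ always belongs to $\ca S$, and for recursive $\gamma$ it is $\del$ by the remark after \eqref{eq recursion}.

\section{The Preiss separation in the Hilbert cube}

\subsection{Convexly generated codes.}\label{sub convex codes}

Let $(H_k)_k$ be a recursive list of the sets $\set{x\in Q}{\sum_{i<n}q_ix_i\le q}$ with rational $q_i,q$. For a limit code $\gamma$ put
\[
C_\gamma=\set{x\in Q}{\set{k}{x\notin H_k}\in I_\gamma}.
\]
We call $\gamma$ a \emph{code} for $C_\gamma$. This set is either some $H_k$ or $\bigcup_j\bigcap_{n\ge j}C_{\gamma_n}$, so it is convexly generated.

Conversely every convexly generated subset of $Q$ has a code. Indeed, the operation $\bigcup_j\bigcap_{n\ge j}$ gives the union of an increasing sequence, and it gives the intersection of a sequence in which each term is repeated infinitely often. Moreover every closed convex subset of $Q$ is an intersection of sets $H_k$, by the Hahn-Banach Theorem.

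Fix a limit code $\gamma$, and read $\sigma\in\baire$ as a function on $\om^{<\om}$. A node $u\in J_\gamma$ \emph{obeys} $\sigma$ if $u(i)\ge\sigma(u\res i)$ for all $i$ below the length of $u$. Let
\[
K_\sigma=\bigcap\set{H_{\gamma(u)-1}}{u\in J_\gamma\text{ obeys }\sigma\text{ and }\gamma(u)>0}.
\]

\begin{lemma}\label{lem resolution}
The sets $K_\sigma$ are compact and convex, they increase with $\sigma$, and their union is $C_\gamma$. The set $\set{(\sigma,x)}{x\in K_\sigma}$ is closed.
\end{lemma}

\begin{proof}
Only the assertion about the union needs an argument. For $u\in J_\gamma$ let $C_u$ be the set with code $u'\mapsto\gamma(u\ast u')$. If $x\in K_\sigma$, bar induction shows that $x\in C_u$ for every $u$ which obeys $\sigma$, and so $x\in C_\gamma$.

Conversely let $x\in C_\gamma$. For each $u\in J_\gamma$ with $\gamma(u)=0$ and $x\in C_u$, choose $\sigma(u)$ so that $x\in C_{u\ast(n)}$ for all $n\ge\sigma(u)$. Let $\sigma$ vanish elsewhere. By induction on the length, $x\in C_u$ for every $u$ which obeys $\sigma$. Hence $x\in K_\sigma$.
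\end{proof}

\subsection{Simple subsets of the binary tree.}

We identify $D=2^{<\om}$ recursively with $\om\setminus\{0\}$. A set $S\subseteq D$ is \emph{simple} if comparability under $\sqsubseteq$ is an equivalence relation on $S$. In other words $S$ is a union of chains, its \emph{classes}, and nodes from different classes are incomparable.

A point $y\in\cantor$ is a \emph{branch} of $S$ if infinitely many of its initial segments are in $S$. The branches of a simple set are the unions of its infinite classes, so there are countably many of them. Hence $D$ is not a finite union of simple sets.

\begin{lemma}\label{lem simple}
Let $\gamma$ be a limit code. Every $M\subseteq D$ with $M\notin I_\gamma$ has a simple subset $S\notin I_\gamma$.
\end{lemma}

\begin{proof}
We use induction on the rank of $J_\gamma$. If $\gamma(\emptyset)>0$ a singleton works. Otherwise write $I_n=I_{\gamma_n}$. The set $N=\set{n}{M\notin I_n}$ is infinite, and we need a simple $S\subseteq M$ with $S\notin I_n$ for infinitely many $n$.\smallskip

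\emph{Case 1.} For infinitely many $n$ there is $d_n\in M$ with $\{d_n\}\notin I_n$. By Ramsey's Theorem there is an infinite set of these $n$ on which the $d_n$ are pairwise comparable or pairwise incomparable. The corresponding nodes form the required $S$.\smallskip

If Case 1 fails, we remove finitely many numbers from $N$ so that all finite subsets of $M$ are in $I_n$ for $n\in N$. Put $M_t=\set{d\in M}{t\sqsubseteq d}$. If $n\in N$ and $M_t\notin I_n$, then one of $M_{t\ast(0)}$, $M_{t\ast(1)}$ is not in $I_n$. So for each $n\in N$ there is $y_n\in\cantor$ with $M_{y_n\res l}\notin I_n$ for all $l$.\smallskip

\emph{Case 2.} The $y_n$ take infinitely many values. Choose a subsequence which converges to some $y$ and whose terms split from $y$ at strictly increasing levels. This gives pairwise incomparable $t_n\sqsubseteq y_n$ for infinitely many $n$. By the inductive hypothesis there are simple $S_n\subseteq M_{t_n}$ with $S_n\notin I_n$. Their union is simple, and we take it as $S$.\smallskip

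\emph{Case 3.} There is $y$ with $y_n=y$ for infinitely many $n\in N$. Let $L=\set{d\in M}{d\sqsubseteq y}$. If $L\notin I_n$ for infinitely many $n$, we take $S=L$. Otherwise there is an infinite $N'\subseteq N$ with $y_n=y$ and $L\in I_n$ for all $n\in N'$. Put $t_l=(y\res l)\ast(1-y(l))$. For $n\in N'$ consider the Borel ideal
\[
I_n'=\set{a\subseteq\om}{\textstyle\bigcup_{l\in a}M_{t_l}\in I_n}.
\]
It contains no cofinite set, because $M_{y\res j}\subseteq L\cup\bigcup_{l\ge j}M_{t_l}$.

It follows that $I_n'$ is meager. Otherwise it would be comeager in a basic open set, given by fixing the first $j$ digits. Changing all the other digits is a homeomorphism of this open set, so two members of $I_n'$ would have a cofinite union.

The maps $c\mapsto c^{-1}[\{n\}]$ from $\baire$ to $\cantor$ are continuous and open. By the Baire Category Theorem there is $c\in\baire$ with $c^{-1}[\{n\}]\notin I_n'$ for all $n\in N'$. The inductive hypothesis gives simple sets $S_n\subseteq\bigcup_{c(l)=n}M_{t_l}$ with $S_n\notin I_n$. The $t_l$ are pairwise incomparable, so $S=\bigcup_{n\in N'}S_n$ is simple.
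\end{proof}

\subsection{The separation problem is $\boldsymbol{\Sigma}^1_2$-complete.}

We conclude with the \emph{proof of Theorem \ref{thm complete}}.\smallskip

By \ref{sub codes}, the relation ``$\gamma$ is a limit code and $C_\gamma$ separates the analytic set with code $\alpha$ from the one with code $\beta$'' is $\pii$. So the set in the theorem is $\Sigma^1_2$.

For the reduction we index the coordinates of $Q$ by $D$, and put $B=(0,1]^D$. Let $P\subseteq\baire$ be $\Sigma^1_2$. There is a $\sig$ set $W\subseteq\baire\times\cantor$ with
\[
z\in P\iff W_z\ne\cantor.
\]
Let $A_z\subseteq Q$ be the convex hull of the characteristic functions of those simple sets all of whose branches are in $W_z$. For a simple $S$ the latter condition says that, for every $d\in S$, the class of $d$ is finite or consists of initial segments of some $y\in W_z$. So the relation $x\in A_z$ is $\sig$, and an analytic code for $A_z$ is given by a recursive function of $z$. Since finitely many simple sets do not cover $D$, we have $A_z\cap B=\emptyset$.\smallskip

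\emph{Claim.} $z\in P$ if and only if a convexly generated set separates $A_z$ from $B$.\smallskip

\emph{Proof of the claim.} Suppose that $y\notin W_z$. The set
\[
\set{x\in Q}{x(y\res n)=0\text{ for almost all }n}
\]
is an increasing union of closed convex sets. It contains $A_z$ and misses $B$.

Now suppose that $W_z=\cantor$ and that some $C_\gamma$ separates $A_z$ from $B$. Take the sets $K_\sigma$ of Lemma \ref{lem resolution}. For each $\sigma$ some coordinate $d\in D$ vanishes on all of $K_\sigma$. Indeed, if for every $d$ there were $x_d\in K_\sigma$ with $x_d(d)>0$, then $\sum_{d\ge1}2^{-d}x_d$ would lie in $K_\sigma\cap B$.

In the space $Y=\baire\times\ca P(D)$ consider the closed set $R=\set{(\sigma,S)}{1_S\in K_\sigma}$, and the open sets
\[
U_0=Y,\quad V_0=\emptyset,\qquad U_d=\set{(\sigma,S)}{d\notin S},\quad V_d=Y\quad(d\in D).
\]
The first coordinates of the points of a compact subset of $R$ are bounded by a single $\sigma$. Since the sets $K_\sigma$ increase with $\sigma$, that compact set lies in some $U_d$. So $(\ast)$ holds for the pair $R,Y$. Lemma \ref{lem separation} gives a limit code $\gamma'$ such that $D\notin I_{\gamma'}$, and $S\in I_{\gamma'}$ whenever $(\sigma,S)\in R$ for some $\sigma$.

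Every simple $S$ satisfies $1_S\in A_z\subseteq C_\gamma=\bigcup_\sigma K_\sigma$. Hence all simple sets are in $I_{\gamma'}$. This contradicts Lemma \ref{lem simple} for $M=D$, and proves the claim.\smallskip

Taking a $\Sigma^1_2$ set $P$ which is $\boldsymbol{\Sigma}^1_2$-complete gives the first assertion.

For the second, apply the construction to a $\Sigma^1_2$ set $P\subseteq\om$ which is not $\pii$. Each $A_n$ is then $\sig$. Suppose that for every $n\in P$ some separating set had a $\del$ code. Then
\[
n\in P\iff(\exists\gamma\in\del)[\gamma\text{ is a limit code and }C_\gamma\text{ separates }A_n\text{ from }B].
\]
The class $\pii$ is closed under the quantifier $(\exists\gamma\in\del)$, see \cite[4D.3]{mos}. So $P$ would be $\pii$, a contradiction.

\end{document}
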